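\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{mainthm}{Theorem 4.1}
\newtheorem*{mainlem}{Lemma 4.2}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\deff}{def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NX}{N_{X/\mathbb{P}^{N}}}

\begin{document}

\title{Cubic factors of binomials and the duality defect conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duality defect conjecture predicts that a smooth nonlinear subvariety of $\PP^N$ of dimension greater than $\frac{2N}{3}$ has a hypersurface as its dual. Jorgenson proved this in codimension $3$ for odd $N$ by studying the signs of a linear recurrence sequence, and Fedorov has since obtained more general results using quantum cohomology. We give a short proof of Jorgenson's theorem which needs neither tool. By one polynomial division, a counterexample would give a rational cubic whose roots have nonzero sum and which divides a binomial of odd degree. No such cubic exists.
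\end{abstract}

\section{Introduction}

Our subject is the following prediction, attributed to Landman and known as the \emph{duality defect conjecture}.

\begin{conjecture*}
If $X\subseteq\PP^N$ is a smooth nonlinear subvariety and $\dim(X)>\frac{2N}{3}$, then $\deff(X)=0$.
\end{conjecture*}

The hyperplanes tangent to $X$ form the \emph{dual variety} $X^\vee\subseteq\PP^{N\vee}$, and the \emph{duality defect} $\deff(X)=N-1-\dim(X^\vee)$ vanishes exactly when $X^\vee$ is a hypersurface. We give a simpler proof of the main theorem of Jorgenson \cite[Theorem 5.1]{jorgenson}, which is the case of codimension $3$ and odd $N$. In codimension $3$ the inequality in the conjecture reads $N>9$, so the statement is this.

\begin{mainthm}
Let $N\geq 11$ be odd, and let $X\subseteq\PP^N$ be a smooth nonlinear subvariety of codimension $3$. Then $X^\vee$ is a hypersurface.
\end{mainthm}

The conjecture would follow from Hartshorne's conjecture on complete intersections \cite{hartshorne}. In codimension $2$ it was proved by Ein \cite[Theorem 3.4]{ein} and by Holme and Schneider \cite[Corollary 6.4]{holmeschneider}. Holme \cite{holme} later gave a combinatorial proof based on the Chern classes of the normal bundle. Oaland used that method to check the codimension $3$ case for $10\leq N\leq 141$, as described in \cite[Section 4]{jorgenson}, and it also underlies Jorgenson's work. Recently Fedorov \cite{fedorov} proved the conjecture in codimension at most $5$, and in any codimension $m$ when $\dim(X)\geq 3m-2$. This contains Theorem 4.1, but the proof rests on theorems of Biran and Jerby \cite{biranjerby} from symplectic topology and quantum cohomology.

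We keep Holme's starting point. Let $n=N-3$ and let $h$ be the hyperplane class. The Chern classes of $\NX(-1)$ have the form $c_jh^j$ for numbers $c_1,c_2,c_3$, and we put
$$f(t)=t^3-c_1t^2+c_2t-c_3.$$
Jorgenson studies the recurrence sequence with characteristic polynomial $f$. He fixes the defect of a counterexample by Landman's parity theorem and Zak's bound. He then shows that the terms of the sequence are integers by Larsen's theorem, and that they are positive up to two consecutive zeros by Holme's results on polar classes. Finally he locates these zeros using the classification of finite orders in $\GL(3,\QQ)$. In the course of that last step he finds that $f$ divides a binomial $t^{n+1}-b$ \cite[proof of Lemma 5.2]{jorgenson}.

Our proof comes from two observations. First, this divisibility follows immediately from the projective bundle relation on the conormal variety. Second, it is already a contradiction, because $c_1\neq0$ and \emph{the exponent $n+1$ is odd}.

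\begin{mainlem}
Let $\ell$ be an odd positive integer and let $b\in\QQ$. If $f=t^3-c_1t^2+c_2t-c_3\in\QQ[t]$ divides $t^\ell-b$, then $c_1=0$.
\end{mainlem}

The lemma assumes no positivity, no integrality, and no minimality of $\ell$. So the recurrence, the polar classes, Zak's bound, Larsen's theorem and the matrix groups can all be dropped. Beyond basic properties of Chern classes we use only Barth's theorem and the parity theorem, on which the proofs of Jorgenson and Fedorov also depend. The use of roots of unity to restrict Chern classes is familiar from work on projective bundles with a second fibration, see for instance Watanabe \cite{watanabe}, and the last step in the proof of the lemma is the usual argument for the crystallographic restriction.

Section 2 fixes notation and recalls the cohomological facts we need, and Section 3 does the same for projective duality. Theorem 4.1 is proved in Section 4. Section 5, on which nothing else depends, recovers the other result announced in the introduction of \cite{jorgenson}, a degree bound, under a weaker hypothesis.

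\section{Preliminaries}

Varieties are irreducible and defined over $\CC$, and cohomology has rational coefficients. Throughout, $\PP^N$ is the space of lines in $V=\CC^{N+1}$, and $X\subseteq\PP^N$ is a smooth closed subvariety of dimension $n$ and codimension $m\geq1$, with hyperplane class $h\in H^2(X)$. Since $\int_Xh^n=\deg(X)$, we have $h^j\neq0$ for $0\leq j\leq n$.

Put $E=\NX(-1)$. The self-intersection formula \cite[Corollary 6.3]{fulton} says that $c_m(\NX)=\deg(X)h^m$. As $\NX=E(1)$, this reads
\begin{equation}\label{self}
\deg(X)h^m=h^m+c_1(E)h^{m-1}+\ldots+c_m(E).
\end{equation}
The lower Chern classes are controlled by Barth's theorem \cite{barth}.

\begin{theorem}\label{barth}
Restriction $H^j(\PP^N)\rightarrow H^j(X)$ is an isomorphism for $j\leq n-m$.
\end{theorem}

Let $Z=P(E^\vee)$ be the bundle of lines in $E^\vee$, and let $\xi=c_1(O_Z(1))$. By the projective bundle formula, $H^*(Z)$ is a free $H^*(X)$-module with basis $1,\xi,\ldots,\xi^{m-1}$, and
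\begin{equation}\label{bundle}
\xi^m-c_1(E)\xi^{m-1}+\ldots+(-1)^mc_m(E)=0.
\end{equation}

\section{Dual varieties and the conormal variety}

For $x\in X$, let $\widehat T_x\subseteq V$ be the subspace of dimension $n+1$ whose projectivization is the embedded tangent space at $x$. The Euler sequence identifies the fiber $E_x$ with $V/\widehat T_x$. In other words $E=\gamma^*Q$, where
$$\gamma:X\rightarrow\Gr(n+1,V),\qquad x\mapsto\widehat T_x,$$
is the \emph{Gauss map} and $Q$ is the universal quotient bundle.

\begin{lemma}\label{linear}
If $c_1(E)=0$ in $H^2(X)$, then $X$ is linear.
\end{lemma}
\begin{proof}
The line bundle $\det Q$ is ample and its pullback has degree zero on every curve in $X$, so $\gamma$ is constant. Hence $X$ lies in a linear space of dimension $n$, and is equal to it.
\end{proof}

A line in $E_x^\vee$ is spanned by a linear form vanishing on $\widehat T_x$. Thus $Z$ is the \emph{conormal variety}, consisting of the pairs $(x,H)\in X\times\PP^{N\vee}$ with $H$ tangent to $X$ at $x$. The second projection has image $X^\vee$ and pulls $O_{\PP^{N\vee}}(1)$ back to $O_Z(1)$. Therefore $\xi$ is pulled back from $X^\vee$, and
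\begin{equation}\label{vanish}
\xi^j=0\quad\text{for } j>\dim(X^\vee).
\end{equation}

We also need Landman's parity theorem, see Ein \cite[Theorem 2.4]{ein}.

\begin{theorem}\label{parity}
If $X$ is nonlinear and $\deff(X)>0$, then $\deff(X)\equiv n \pmod 2$.
\end{theorem}

Here $X$ need not span $\PP^N$. If it does not, then $X^\vee$ is a cone over the dual of $X$ taken in its span, and the defect is the same in either space.

\section{The codimension $3$ case}

\begin{theorem}\label{main}
Let $N\geq 11$ be odd, and let $X\subseteq\PP^N$ be a smooth nonlinear subvariety of codimension $3$. Then $X^\vee$ is a hypersurface.
\end{theorem}

\begin{proof}
The dimension $n=N-3$ is even and at least $8$. By Theorem \ref{barth} we have $c_1(E)=c_1h$ and $c_2(E)=c_2h^2$ with $c_1,c_2\in\QQ$, and then \eqref{self} gives $c_3(E)=c_3h^3$ with $c_3\in\QQ$. Relation \eqref{bundle} becomes
$$\xi^3-c_1h\xi^2+c_2h^2\xi-c_3h^3=0.$$
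Let $f=t^3-c_1t^2+c_2t-c_3$, and divide in $\QQ[t]$:
$$t^{n+1}=g(t)f(t)+b_2t^2+b_1t+b_0.$$
Homogenizing this identity and evaluating it at $(\xi,h)$, we get
$$\xi^{n+1}=b_2h^{n-1}\xi^2+b_1h^n\xi+b_0h^{n+1}\quad\text{in } H^*(Z).$$

Suppose $\deff(X)>0$. Then $\deff(X)\geq2$ by Theorem \ref{parity}, so $\dim(X^\vee)\leq n$, and $\xi^{n+1}=0$ by \eqref{vanish}. Since $1,\xi,\xi^2$ is a basis over $H^*(X)$ and the classes $h^{n-1},h^n$ are nonzero, it follows that $b_2=b_1=0$. Thus $f$ divides $t^{n+1}-b_0$. As $n+1$ is odd, Lemma \ref{cubic} below gives $c_1=0$. So $X$ is linear by Lemma \ref{linear}, a contradiction.
\end{proof}

\begin{lemma}\label{cubic}
Let $\ell$ be an odd positive integer and let $b\in\QQ$. If $f=t^3-c_1t^2+c_2t-c_3\in\QQ[t]$ divides $t^\ell-b$, then $c_1=0$.
\end{lemma}

\begin{proof}
If $b=0$, then $f=t^3$. Otherwise $t^\ell-b$ has simple roots, exactly one of which, say $\rho\neq0$, is real. The roots of the real cubic $f$ are therefore $\rho,\rho\zeta,\rho\bar\zeta$, where $\zeta^\ell=1$ and $\zeta$ is not real. With $\tau=1+\zeta+\bar\zeta$ we have
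$$c_1=\rho\tau,\qquad c_2=\rho^2\tau,\qquad -1<\tau<3.$$
If $c_1\neq0$, then the algebraic integer $\tau=c_1^2/c_2$ is rational and nonzero, so it is $1$ or $2$. Then $\zeta$ has order $4$ or $6$, which is impossible since $\ell$ is odd.
\end{proof}

Neither the bound on $N$ in the theorem nor the parity of $\ell$ in the lemma can be omitted.

\begin{example}
The Grassmannian $\Gr(2,5)\subseteq\PP^9$ has codimension $3$ and is self-dual, so its defect is $2$. Its fourth Betti number is $2$, and the proof fails only at the assertion $c_2(E)\in\QQ h^2$. As for the lemma, $t^3-t^2+t-1$ divides $t^4-1$.
\end{example}

When $N$ is even, the parity theorem allows defect $1$. The same division then shows only that $f$ divides a trinomial $t^{n+2}-b_1t-b_0$, so our argument does not reach that case. For it we refer to \cite{fedorov}.

\section{Bounds for the degrees of defective varieties}

Jorgenson \cite[Theorem 4.8]{jorgenson} proves the following bound when $n\geq\frac{3N-2}{4}$, that is, when $n\geq3m-2$. We follow his argument, but take degrees at the outset, so that Barth's theorem is needed only for $H^2(X)$.

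\begin{theorem}
If $X$ is nonlinear, $\deff(X)=r>0$ and $n\geq m+2$, then
$$\deg(X)\leq\sum_{j=0}^m\left(\frac{n-r}{2}\right)^j.$$
\end{theorem}

\begin{proof}
Put $a=\frac{n-r}{2}$. By Ein \cite[Theorem 2.3]{ein}, $X$ contains a linear space $L$ of dimension $r$ such that $N_{L/X}$ has degree $a$ on a line $T\subseteq L$. The sequence of normal bundles for $L\subseteq X\subseteq\PP^N$ gives $\deg(E|_T)=(N-r)-a-m=a$. Hence $c_1(E)=ah$ by Theorem \ref{barth}.

By Pieri's formula \cite[Section 14.7]{fulton}, $c_1(Q)^j-c_j(Q)$ is a nonnegative combination of Schubert classes. By Kleiman's theorem on general translates \cite[Appendix B.9.2]{fulton}, its pullback under $\gamma$ is represented by a nonnegative cycle. So $\int_Xc_j(E)h^{n-j}\leq a^j\deg(X)$ for $0\leq j\leq m$. Multiplying \eqref{self} by $h^{n-m}$ and integrating gives $\deg(X)^2\leq\deg(X)\sum_{j=0}^ma^j$.
\end{proof}

This contains Jorgenson's statement. Indeed $3m-2\geq m+2$ for $m\geq2$, while a smooth nonlinear hypersurface has defect zero because $\xi=(\deg(X)-1)h$ is ample on $Z=X$. By \cite{fedorov}, positive defect does not in fact occur for nonlinear $X$ in the range $n\geq3m-2$.

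\end{document}
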